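\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\PD{\mathrm{PD}}
\def\PK{\mathrm{PK}}
\def\Ni{\nabla_\infty}
\def\Nic{\overline{\nabla}_\infty}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\newcommand{\an}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Wright--Fisher models with infinitely many alleles\\ and Poisson--Kingman diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
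We study a Wright--Fisher model with $N$ individuals and infinitely many alleles, in which an allele with $n$ copies passes about $n-\alpha/2$ copies to the gamete pool, $0<\alpha<1$. If all the missing copies become mutants, the ranked frequencies converge to Petrov's two-parameter diffusion. This is the infinite-alleles construction left open by Costantini, De Blasi, Ethier, Ruggiero and Span\`o. Our main result concerns the case where a positive fraction of the missing copies, however small, is removed by selection, and the mutation probability is of order $N^{\alpha-1}$. The limit is then a new diffusion. It has constant $\alpha$-diversity, it is reversible, and its unique stationary distribution is the stable Poisson--Kingman law with that diversity. The Wright--Fisher equilibria converge to this law. These laws are the extreme Gibbs-type partitions of Gnedin and Pitman, so every Gibbs-type law of index $\alpha$ obtains a reversible diffusion and a derivation from selection, mutation and genetic drift.
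\end{abstract}

\section{Introduction}

This paper finds the large-population limit of infinite-alleles Wright--Fisher models in which rare alleles are at a disadvantage, and shows that their equilibria generate all Gibbs-type partitions with index in $(0,1)$. Ranked allele frequencies belong to
\[
\Ni:=\Big\{z=(z_1,z_2,\ldots):\ z_1\ge z_2\ge\cdots\ge0,\ \sum_i z_i=1\Big\},
\]
which we equip with the $\ell^1$ norm $\|\cdot\|$. Its closure in the product topology is denoted by $\Nic$.

The classical picture is due to \citet{EK81}. The neutral Wright--Fisher model converges to a diffusion on $\Ni$, reversible with respect to Kingman's distribution $\PD(\theta)$. \citet{P09} added a drift $-\alpha/2$ to each coordinate and obtained the \emph{two-parameter model}, reversible with respect to $\PD(\theta,\alpha)$. Later work includes \citet{RW09}, who give a Moran-type construction; \citet{FS10}, who study its Dirichlet form; \citet{FRSW22} and \citet{FPRW23}, who build a labelled version from squared Bessel excursions; and \citet{GRSZ25}, who find its dual. The starting point of this paper is \citet{CDERS17}, who ask which reproductive mechanism $\alpha$ represents. They derive the two-parameter model from a $K$-allele Wright--Fisher chain with a specially chosen state-dependent migration, letting $N\to\infty$ and then $K\to\infty$. They leave open the construction from a chain with infinitely many alleles.

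The laws $\PD(\theta,\alpha)$ form a small part of the Gibbs-type family of \citet{GP06}, whose extreme points are the Poisson--Kingman laws $\PK(\alpha,\ell)$ with a fixed $\alpha$-diversity $\ell$. Much less is known about dynamics for this family. \citet{RWF13} attach to the normalised inverse-Gaussian partition a diffusion in which $\theta$ is driven by an additional autonomous coordinate; freezing that coordinate gives back the two-parameter model. \citet{FS26} construct further diffusions reversible for $\PD(\theta,\alpha)$, with a smaller covariance than that of genetic drift. We know of no earlier Wright--Fisher diffusion with equilibrium $\PK(\alpha,\ell)$.

In our model a carrier of an allele with $n$ copies has fitness $1-\sigma(n)/n$, the allele sheds $\mu(n)$ mutants per generation, and there is ordinary mutation with probability $u_N$. We assume $\sigma(n)+\mu(n)\to\alpha/2$. Both effects have precedents in ecology: see \citet{V05} for per-capita rates with a correction of order $1/n$, and \citet{E07} for speciation at a constant rate per species. There are two different limits.

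Suppose first that selection is present, $\inf\sigma>0$, and that $u_N\sim\lambda N^{\alpha-1}$. This includes the conventional case $\mu\equiv0$, in which all individuals have the same mutation probability. Under a mild rate condition on $\sigma+\mu$ we prove the following.
\begin{itemize}
\item From any initial frequencies in $\Ni$, the chain converges to a diffusion which depends on $\sigma,\mu,\lambda$ only through $\alpha$ and an explicit constant $\ell$ (Theorem \ref{thm:main}). We call it the \emph{Poisson--Kingman diffusion}. Its $\alpha$-diversity is $\ell$ at all positive times.
\item For $\lambda>0$, this diffusion is reversible with respect to $\PK(\alpha,\ell)$, and time averages converge to this law from every initial state (Theorems \ref{thm:rev} and \ref{thm:erg}).
\item The stationary distributions of the chains converge to $\PK(\alpha,\ell)$ (Theorem \ref{thm:stat}). The Gibbs-type laws are exactly the equilibria of the resulting family of diffusions (Corollary \ref{cor:gibbs}).
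\end{itemize}
Suppose instead that $\sigma\equiv0$ and $u_N=\theta/(2N)$. Then the limit is the two-parameter model, for every positive sequence $\mu(n)\to\alpha/2$ (Theorem \ref{thm:petrov}). Thus $\alpha/2$ is the number of copies that an allele loses per generation, and the fate of these copies decides which diffusion appears.

The main difficulty under selection is that mean fitness contributes to the drift of $z_i$ a term $z_i$ times the difference of two quantities of order $N^\alpha$. These cancel only on average over time, so the generators do not converge on polynomials. We remove this term by a random change of scale. In the new scale the alleles become squared Bessel excursions of dimension $-2\alpha$, born at rate $\ell M^\alpha$, where $M$ is their total mass. This gives a well-posed stochastic equation.

Equations driven by a Poisson process of excursions, followed by normalisation and a time change, go back to \citet{S90}; see also \citet{DL03}. The use of excursions of dimension $-2\alpha$ for alleles is that of \citet{FRSW22} and \citet{FPRW23}. From \citet{CDERS17} we take the plan of excluding loss of mass before identifying the limit, although here this must be done uniformly in time and by other means. The proof of reversibility is guided by the idea of \citet{EM91} of conditioning a branching system to have constant mass.

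Section \ref{sec:prelim} recalls the two-parameter model and the Gibbs-type laws, and Section \ref{sec:model} defines the chain. The new diffusion is constructed in Section \ref{sec:diffusion} and obtained as a limit in Section \ref{sec:conv}. Sections \ref{sec:rev} and \ref{sec:stat} treat the equilibria. Section \ref{sec:neutral} deals with the case without selection.

\section{The two-parameter model and Gibbs-type partitions}\label{sec:prelim}

Throughout, $0<\alpha<1$ and
\[
p:=1+\alpha,\qquad \kappa:=\frac{\alpha p}{2\Gamma(1-\alpha)},\qquad \varphi_m(z):=\sum_i z_i^m .
\]
The letters $c,C$ denote positive constants that may change from line to line and never depend on $N$.

For $\theta>-\alpha$, let
\begin{equation}\label{eq:B}
\B:=\frac12\sum_{i,j}z_i(\delta_{ij}-z_j)\frac{\partial^2}{\partial z_i\partial z_j}-\frac12\sum_i(\theta z_i+\alpha)\frac{\partial}{\partial z_i}
\end{equation}
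act on the algebra generated by $1,\varphi_2,\varphi_3,\ldots$. The result is computed on $\Ni$ and extended continuously to $\Nic$. \citet{P09} proved that the closure of $\B$ generates a Feller diffusion on $\Nic$ whose unique stationary distribution is $\PD(\theta,\alpha)$.

Let $\rho(dy):=\alpha y^{-1-\alpha}dy/\Gamma(1-\alpha)$. For $\ell>0$, the sum of the points of a Poisson process with intensity $\ell\rho$ has a positive continuous density $f_\ell$ on $(0,\infty)$. We write $\PK(\alpha,\ell)$ for the law of the ranked points given that their sum is one. In \citet{P03} it is $\PK(\rho\,|\,t)$ with $t=\ell^{-1/\alpha}$. The first $k$ terms of its size-biased permutation have density
\[
\frac{f_\ell(1-x_1-\cdots-x_k)}{f_\ell(1)}\prod_{j=1}^k\frac{\ell\alpha\, x_j^{-\alpha}}{\Gamma(1-\alpha)(1-x_1-\cdots-x_{j-1})}
\]
\citep{PPY92}. Hence $\PK(\alpha,\ell)$ has full support in $\Ni$ and is weakly continuous in $\ell$. Under this law the \emph{$\alpha$-diversity}
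\[
\mathcal D(z):=\lim_{\eps\to0}\Gamma(1-\alpha)\,\eps^\alpha\,\#\{i:z_i>\eps\}
\]
equals $\ell$ almost surely.

An exchangeable partition of $\mathbb N$ is of Gibbs type with index $\alpha$ if its restriction to $\{1,\dots,n\}$ equals a given partition with block sizes $n_1,\dots,n_k$ with probability $V_{n,k}\prod_j\Gamma(n_j-\alpha)/\Gamma(1-\alpha)$, for some array $V$. By Theorem 12 of \citet{GP06}, these are the mixtures of the partitions with frequencies $\PK(\alpha,\ell)$, $0<\ell<\infty$, and of the two trivial partitions. We discard the trivial ones and call any mixture of the $\PK(\alpha,\ell)$ a \emph{Gibbs-type law}. Examples are $\PD(\theta,\alpha)$ and the normalised generalised gamma laws.

\section{A Wright--Fisher model with infinitely many alleles}\label{sec:model}

Let $\sigma(n),\mu(n)\ge0$, $n\ge1$, satisfy
\[
a(n):=n-\sigma(n)-\mu(n)>0,\qquad \sigma(n)+\mu(n)\to\alpha/2 .
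\]
Suppose that the $N$ individuals carry $K$ alleles, with counts $n_i$ and frequencies $z_i=n_i/N$. Allele $i$ contributes weight $n_i-\sigma(n_i)$ to the gamete pool. A part $\mu(n_i)$ of this weight is mutant, and every other gamete mutates with probability $u_N$. The next generation consists of $N$ independent draws from the pool, and each mutant drawn founds a new allele. So a draw has allele $i$ with probability $q_i$, and is new with probability $I/N$, where
\begin{equation}\label{eq:model}
q_i=\frac{\gamma a(n_i)}N,\qquad I=Nu_N+\gamma\sum_i\mu(n_i),\qquad \gamma=\frac{1-u_N}{1-N^{-1}\sum_i\sigma(n_i)} .
\end{equation}
The ranked frequencies form a Markov chain $Z^N(k)$, $k\ge0$. We consider two regimes.
\begin{itemize}
\item[(S)] $\inf_n\sigma(n)>0$, $\ \sigma(n)+\mu(n)=\alpha/2+O(n^{-\alpha})$, $\ u_N\ge0$, and $N^{1-\alpha}u_N\to\lambda\in[0,\infty)$.
\item[(M)] $\sigma\equiv0$, $\ \mu(n)>0$ for all $n$, and $u_N=\theta/(2N)$ with $\theta>-\alpha$.
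\end{itemize}
For $\theta<0$ we take \eqref{eq:model} as the definition. Then $I>0$ for large $N$, because either $K$ or some $n_i$ is large. We always take $N$ large. In both regimes, with $J:=K+N^\alpha$,
\begin{equation}\label{eq:basic}
\tfrac12\le\gamma\le C,\qquad |\gamma-1|\le CJ/N,\qquad I\le CJ .
\end{equation}

A rare allele is approximated by the chain $\xi$, absorbed at $0$, in which $\xi_{k+1}$ is Poisson with mean $a(\xi_k)$. Functions on $\{1,2,\dots\}$ are given the value $0$ at $0$, and we put $Uf(n):=\E_n\sum_{k\ge0}f(\xi_k)$. Since $a(n)\le n-c$, we have $U1(n)\le Cn$.

Primes denote values in the next generation. We use two standard inequalities \citep[Theorems 3.1 and 6.2]{BLM13}. If deleting the $j$th draw changes a statistic $f$ of the next generation by at most $\Delta_j$, then
\begin{equation}\label{eq:ES}
\operatorname{Var}f\le\sum_j\E\Delta_j^2 ,
\end{equation}
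and if all $\Delta_j\le C/N$, then
\begin{equation}\label{eq:McD}
\P(|f-\E f|>x)\le2e^{-cNx^2}.
\end{equation}
In the next lemma the current alleles carry bounded weights $\chi_i$ and $\tilde\chi_i$. New alleles receive i.i.d.\ bounded weights, and $\bar\chi$ is the mean of their $\chi$-weight. Sums over the next generation include the new alleles.

\begin{lemma}\label{lem:step}
The following estimates are uniform in the current state.

\noindent{\rm(i)} For real $m>1$ and an allele with $n$ copies,
\begin{equation}\label{eq:moment}
\E\Big(\frac{n'}\gamma\Big)^m=n^m+\frac{m(m-p)}2n^{m-1}-\binom m2\frac{n^m}N+O\big((\delta(n)+|\gamma-1|)n^{m-1}\big),
\end{equation}
where $\delta(n):=|\sigma(n)+\mu(n)-\alpha/2|+1/n$. The same expansion, with $\gamma=1$ and $N=\infty$, holds for $\E_n\xi_1^m$.

\noindent{\rm(ii)} If $f$ has finite support, then $g:=Uf$ is bounded and
\[
\E\sum_i\chi_ig(n_i')-\sum_i\chi_ig(n_i)=-\sum_i\chi_if(n_i)+g(1)I\bar\chi+O\big(1+|\gamma-1|\sqrt{KN}\big).
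\]

\noindent{\rm(iii)} For $m,l\ge p$, the quantity
\[
N\operatorname{Cov}\Big(\sum_i\chi_i(z_i')^m,\sum_i\tilde\chi_i(z_i')^l\Big)-ml\Big(\sum_i\chi_i\tilde\chi_iz_i^{m+l-1}-\sum_i\chi_iz_i^m\sum_i\tilde\chi_iz_i^l\Big)
\]
is bounded, and tends to zero when $N\to\infty$ and $K/N\to0$.
\end{lemma}

\begin{proof}
(i) The variable $n'$ is binomial with mean $b=\gamma a(n)\ge c$. Its third central moment is $O(b)$, and $\E|n'-b|^j\le Cb^{j/2}$. On $[-1,\infty)$, the function $(1+x)^m$ differs from its cubic Taylor polynomial by at most $C(x^4+|x|^{m\vee4})$. Writing $a=a(n)$, we obtain
\begin{equation}\label{eq:moment2}
\E(n'/\gamma)^m=a^m+\binom m2\Big(\frac{a^{m-1}}\gamma-\frac{a^m}N\Big)+O(n^{m-2}),
\end{equation}
and likewise in the Poisson case. Expanding $a(n)$ gives \eqref{eq:moment}.

(ii) From $\{1,\dots,d\}$ the chain $\xi$ is absorbed in one step with probability at least $e^{-d}$, so $g$ is bounded. Also $\E_ng(\xi_1)=g(n)-f(n)$. In total variation, $\mathrm{Bin}(N,q)$ is within $q$ of $\mathrm{Poi}(Nq)$ \citep{BH84}. The Hellinger bound shows that $\mathrm{Poi}(x)$ is within $|\sqrt x-\sqrt y|$ of $\mathrm{Poi}(y)$. The error for allele $i$ is therefore $O(n_i/N+|\gamma-1|\sqrt{n_i})$, and $\sum_i\sqrt{n_i}\le\sqrt{KN}$.

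(iii) Boundedness follows from \eqref{eq:ES}. Put $z_i=0$ for new alleles. Deleting a draw changes $\sum_i\chi_i((z_i')^m-mz_i^{m-1}z_i')$ by at most $CN^{-1}(\max_i|z_i'-z_i|+N^{-1})^\alpha$. Moreover $\E\max_i|z_i'-z_i|^2\le C(N^{-1}+|\gamma-1|^2)\to0$. By \eqref{eq:ES}, this statistic has variance $o(1/N)$. For the linear statistics $\sum_i\chi_imz_i^{m-1}z_i'$, the claim follows from the multinomial covariance and $\sum_i|q_i-z_i|\le CJ/N$.
\end{proof}

Assume (S). By (i), $e(n):=\E_n\xi_1^p-n^p$ is bounded. Hence $\lim_k\E_n\xi_k^p=n^p+Ue(n)$. This function is nonnegative, harmonic for $\xi$ and positive for large $n$, so it is positive at $n=1$. Also $U(\sigma+\mu)(1)\le1$. We can therefore define
\begin{equation}\label{eq:ell}
h:=1+Ue(1)>0,\qquad R:=U\mu(1)<1,\qquad \ell:=\frac{h\lambda}{\kappa(1-R)} .
\end{equation}
Here $R$ is the mean number of mutants shed by a new allele during its life.

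\section{The Poisson--Kingman diffusion}\label{sec:diffusion}

Let $Q_y$ be the law of the solution of $dY=-\frac\alpha2ds+\sqrt Y\,dW$, started at $y$ and absorbed at $0$. Its generator is $\G=\frac y2\partial_y^2-\frac\alpha2\partial_y$, and $4Y$ is a squared Bessel process of dimension $-2\alpha$. Its lifetime $\zeta$ has mean at most $2y/\alpha$.

We use the following known facts \citep{PY82,GY03}. The process $Y^p$ is a martingale. Under the Doob transform $Q^\uparrow$ of $Q$ by $y^p$, the process $4Y$ is a squared Bessel process of dimension $4+2\alpha$. There is a $\sigma$-finite measure $\nu$ on continuous excursions $w$, which is Markov with the transition function of $Y$ and has entrance law
\[
\nu(w_s\in dy)=\kappa y^{-p}Q_0^\uparrow(Y_s\in dy)=\frac{\kappa(2/s)^{2+\alpha}}{\Gamma(2+\alpha)}e^{-2y/s}dy,\qquad y>0 .
\]
Given $\zeta$, the excursion is a $Q^\uparrow$-bridge from $0$ to $0$. Consequently $\nu$ is invariant under time reversal, the map $w\mapsto xw(\cdot/x)$ sends $\nu$ to $x^p\nu$, and
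\begin{equation}\label{eq:nu}
\nu(\zeta>s)=Cs^{-p},\quad \nu(w_s^m)=C_ms^{m-p},\quad \nu(w_s^p)=\kappa,\quad\int_0^\infty\nu(w_s\in dy)\,ds=\rho(dy).
\end{equation}

The \emph{reservoir} started from a summable sequence $z$ is the following family of alleles, each with a label $b_i=(r_i,v_i)$ and a size $y_i(s)$. The initial alleles have label $(0,0)$ and independent sizes with laws $Q_{z_j}$. The others are the atoms $(r_i,v_i,w_i)$ of an independent Poisson random measure with intensity $dr\,dv\,\nu(dw)$, $r,v>0$. Their sizes are $y_i(s)=w_i(s-r_i)$, and zero before the birth time $r_i$.

We work with any filtration $(\F_s)$ for which the configuration of labels and sizes is Markov with its own transition function. In particular, the atoms with $r_i>s$ are independent of $\F_s$. An \emph{input} is a bounded predictable process $D\ge0$. We let $y^D(s)$ be the ranked sizes of the alleles with $v_i\le D_{r_i}$.

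\begin{lemma}\label{lem:unif}
For all $v_0$ and $s_0$, the series $\sum_{v_i\le v_0}y_i(s)$ converges uniformly on $[0,s_0]$ almost surely. Moreover,
\[
\sup_{s,s'\le s_0,\ |s-s'|\le\delta}\ \sum_{v_i\le v_0}|y_i(s)-y_i(s')|\to0\qquad\text{as }\delta\to0
\]
in probability, uniformly for $z$ in compact subsets of $\Ni$. In particular, the processes $y^D$ with $D\le v_0$ have a common modulus of continuity in $\ell^1$.
\end{lemma}

\begin{proof}
The total size of the initial alleles with index above $j$ is a nonnegative supermartingale started from $\sum_{i>j}z_i$. Its supremum is thus small in probability, uniformly on compact sets.

Among the other alleles, take those with $2^{-j-1}<\zeta\le2^{-j}$ born in a given interval of length $2^{-j}$. By scaling, the sum of their maxima has mean $C2^{-j(1-\alpha)}$ and variance $C2^{-j(2-\alpha)}$. The largest of $C2^j$ such sums has mean at most $C2^{-j(1-\alpha)/2}$, which is summable in $j$. At any time, only two adjacent intervals contribute for each $j$. Finally, only finitely many alleles with $v_i\le v_0$ and $\zeta>2^{-j}$ are born before $s_0$.
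\end{proof}

\begin{lemma}\label{lem:ito}
Let $H(r,v)$ be bounded, predictable, and zero for large $v$. Put $X^m_s(H):=\sum_iH(b_i)y_i(s)^m$. There are continuous local martingales $\cN^m(H)$, $m\ge1$, such that
\begin{align}
dX^m_s(H)&=\tfrac12m(m-p)X_s^{m-1}(H)\,ds+d\cN^m_s(H),\qquad m\ge2,\label{eq:mp1}\\
dX^p_s(H)&=\kappa\int_0^\infty H(s,v)\,dv\,ds+d\cN^p_s(H),\label{eq:mp2}\\
d\an{\cN^m(H),\cN^l(\tilde H)}_s&=ml\,X_s^{m+l-1}(H\tilde H)\,ds .\label{eq:mp3}
\end{align}
\end{lemma}

\begin{proof}
Apply It\^o's formula to the initial alleles from time $0$, and to every other allele from age $\eps$. Distinct alleles give orthogonal martingales. By \eqref{eq:nu}, their sum converges in $L^2$ as $\eps\to0$ to $\cN^m(H)=\sum_iH(b_i)\int my_i^{m-1/2}dW_i$, which gives \eqref{eq:mp3}.

Let $m\ge p$. The entrance term $\sum_{0<r_i\le s-\eps}H(b_i)w_i(\eps)^m$ differs from $\nu(w_\eps^m)\int_0^{s-\eps}\!\int H\,dv\,dr$ by a variable with second moment $O(\eps^{2m-p})$. The factor $\nu(w_\eps^m)$ equals $\kappa$ for $m=p$, and tends to zero for $m>p$. The alleles younger than $\eps$ have expected total size $O(\eps^{1-\alpha})$. Letting $\eps\to0$ gives \eqref{eq:mp1} and \eqref{eq:mp2}.
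\end{proof}

Fix $\ell\ge0$ and $z\in\Ni$. Our equation is
\begin{equation}\label{eq:main}
y=y^D,\qquad D_s=\ell M_s^\alpha,\qquad M_s=\|y(s)\| .
\end{equation}
For $L>1$, the \emph{$L$-truncated equation} has instead $D_s=\Phi_L(M_s)$, where $\Phi_L(x):=\ell((x\vee L^{-1})\wedge L)^\alpha$. Let $\tau_L$ be the exit time of $M$ from $(1/L,L)$, and let $T(s):=\int_0^sdr/M_r$.

\begin{proposition}\label{prop:exist}
The $L$-truncated equation has a pathwise unique solution $y$, which is a nonanticipating function of the reservoir. For every input $D$ and every stopping time $\tau\le s_0$,
\begin{equation}\label{eq:stable}
\E\int_0^\tau\|y^D(s)-y(s)\|\,ds\le C_{L,s_0}\,\E\int_0^\tau\big|D_s-\Phi_L(\|y^D(s)\|)\big|\,ds .
\end{equation}
The truncated solutions define a unique solution of \eqref{eq:main} on $[0,\tau_\infty)$, where $\tau_\infty:=\lim_L\tau_L$. For each $t_0$,
\begin{equation}\label{eq:clock}
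\lim_{L\to\infty}\P(T(\tau_L)\le t_0)=0,
\end{equation}
uniformly for $z$ in compact subsets of $\Ni$.
\end{proposition}

\begin{proof}
For two inputs, the compensation formula and $\nu(w_s)=Cs^{-\alpha}$ give
\begin{equation}\label{eq:volterra}
\E\big[\|y^D(s)-y^{\tilde D}(s)\|;\,s\le\tau\big]\le C\int_0^s(s-r)^{-\alpha}\,\E\big[|D_r-\tilde D_r|;\,r\le\tau\big]dr .
\end{equation}
The function $\Phi_L$ is bounded and Lipschitz, and $\int_0^\infty e^{-\beta s}s^{-\alpha}ds\to0$ as $\beta\to\infty$. Hence, for large $\beta$, the map $D\mapsto\Phi_L(\|y^D\|)$ is a contraction for the norm $\E\int_0^\tau e^{-\beta s}|D_s|ds$. Picard iteration and the continuity in Lemma \ref{lem:unif} give existence, uniqueness up to any stopping time, and \eqref{eq:stable}. The solutions for different $L$ therefore agree until the smaller exit time.

We bound the probability of a downward exit. By Lemma \ref{lem:ito}, $\varphi_2=\varphi_2(y(s))$ has drift $(1-\alpha)M$ and quadratic variation rate $4\varphi_3\le4\varphi_2^{3/2}$. With $x=M/\sqrt{\varphi_2}$, the drift of $1/\varphi_2$ is at most
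\[
\frac{4x-(1-\alpha)x^2}{M\varphi_2}\le\frac C{M\varphi_2}.
\]
So $e^{-CT}/\varphi_2$ is a nonnegative local supermartingale. Since $\varphi_2\le M^2$, the probability that $M_{\tau_L}=1/L$ and $T(\tau_L)\le t_0$ is at most $e^{Ct_0}/(L^2\varphi_2(z))$.

For an upward exit, let $E_j$ be the event that $M<2^j$ on $[0,\eps2^j]\cap[0,\tau_\infty)$. The input is at most $\ell2^{j\alpha}$ until $M$ reaches $2^j$. The supermartingale bound for the initial alleles and scaling for the others give $\P(E_j^c)\le2^{1-j}+\omega(\eps)$. Here $\omega(\eps)$ is the probability that the non-initial alleles with $v_i\le\ell$ reach total size $1/2$ by time $\eps$. It tends to zero with $\eps$, by Lemma \ref{lem:unif}.

Suppose that $L\ge2^{2n}$, that the exit is upward and that $E_{2n}$ occurs. Then every $j\in(n,2n]$ for which $E_j$ occurs contributes at least $\eps/2$ to $T(\tau_L)$, through the interval $[\eps2^{j-1},\eps2^j]$. By Markov's inequality, an upward exit with $T(\tau_L)<n\eps/4$ has probability at most $3(2^{-n}+\omega(\eps))$. This proves \eqref{eq:clock}.
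\end{proof}

Thus $T(\tau_\infty)=\infty$ almost surely. The \emph{Poisson--Kingman diffusion} with parameters $(\alpha,\ell)$ is the continuous $\Ni$-valued process $Z$ defined on $[0,\infty)$ by
\[
Z(T(s)):=y(s)/M_s .
\]
We write $\P_z$ for its law. Its Markov property will come with Theorem \ref{thm:main}. The next result compares it with the two-parameter model.

\begin{proposition}\label{prop:div}
Almost surely, $\mathcal D(Z(t))=\ell$ for all $t>0$. If $F=\prod_j\varphi_{m_j}^{k_j}$ is a finite product with integers $m_j\ge2$ and $k_j\in\mathbb Z$, and $\sum_jm_jk_j=0$, then $F(Z(t))-\int_0^t\B F(Z(u))\,du$ is a local martingale. Here $\B F$ is given by \eqref{eq:B} and does not depend on $\theta$.
\end{proposition}

\begin{proof}
Fix $v$, and extend the Poisson measure to negative birth times. Among the added alleles with $v_i\le v$ and the initial alleles, only finitely many survive beyond any $s>0$.

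Consider the non-initial alleles with $v_i\le v$, and a time interval of length $\delta\eps$. The number that exceed $\eps$ somewhere in the interval is Poisson with mean $v\eps^{-\alpha}c^+(\delta)$, by scaling. The number that exceed $\eps$ throughout it is Poisson with mean $v\eps^{-\alpha}c^-(\delta)$. The maximal inequality for $Y^p$ gives $c^+(\delta)\le\int(1\wedge y^p)\rho(dy)+\kappa\delta<\infty$. Dominated convergence then gives $c^\pm(\delta)\to\rho(1,\infty)=1/\Gamma(1-\alpha)$ as $\delta\to0$.

Poisson tail bounds and the Borel--Cantelli lemma, along $\eps=1/k$, now show that almost surely the alleles with $v_i\le v$ have diversity $v$ for all $s>0$ and all rational $v$. All but finitely many of the alleles in $y(s)$ were born in $[s-\delta,s]$, and $D$ is continuous. So $y(s)$ has diversity $\ell M_s^\alpha$, and $y(s)/M_s$ has diversity $\ell$.

By Lemma \ref{lem:ito}, $F(y(s))$ has drift $\sum_i\G_iF(y(s))$, where $\G_i$ acts on the $i$th coordinate. Since $F$ is homogeneous of degree $0$, this drift is homogeneous of degree $-1$. By Euler's identity it equals $\B F$ on $\Ni$. The time change gives the second claim.
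\end{proof}

We shall recognise solutions of \eqref{eq:main} through the following converse of Lemma \ref{lem:ito}.

\begin{proposition}\label{prop:char}
Let $\tau$ be a bounded stopping time, and let $D\ge0$ be bounded, continuous and adapted on $[0,\tau]$. Let $\eta_s=\sum_i\delta_{(b_i,y_i)}$, $s\le\tau$, be an adapted, vaguely continuous process of point measures on $[0,\infty)^2\times(0,\infty)$, with $\sum_iy_i$ bounded. Assume that:
\begin{itemize}
\item[\rm(a)] all labels in $\eta_0$ are $(0,0)$, and all labels $(r,v)$ in $\eta_s$ satisfy $r\le s$ and $v\le D_r$;
\item[\rm(b)] for bounded continuous $\chi$ and $m\in\{p,2,3,\dots\}$, the sums $X^m(\chi)=\sum_i\chi(b_i)y_i^m$ satisfy \eqref{eq:mp1}--\eqref{eq:mp3} up to $\tau$, with the integral in \eqref{eq:mp2} restricted to $v\le D_s$.
\end{itemize}
Then, on an extension of the filtered probability space, there is a reservoir for which the ranked sizes in $\eta_s$ equal $y^D(s)$ for $s\le\tau$.
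\end{proposition}

\begin{proof}
Fix $t>0$. Let $F(b,y)\in[0,1)$ have compact support in $[0,\infty)^2\times(0,\infty)$ and be continuous together with all its $y$-derivatives. For $s\le t$ put
\[
F_s(b,y):=Q_y[F(b,Y_{t-s})]=y^pg_s(b,y),\qquad g_s(b,y):=Q^\uparrow_y[F(b,Y_{t-s})Y_{t-s}^{-p}] .
\]
Differentiation in $y$ intertwines the squared Bessel semigroups of dimensions $d$ and $d+2$, as their Laplace transforms show. So $g$ and $\partial_sg$ are smooth in $y\in[0,\infty)$. Therefore
\[
f_s:=-\log(1-F_s)=g_s(b,0)\,y^p+f^0_s(b,y),
\]
where $f^0$ and $\partial_sf^0$ are $C^2$ in $y$ and vanish to second order at $y=0$.

On compact sets we can approximate $f$ by linear combinations of the functions $s^j\chi(b)y^m$, $m\in\{p,2,3,\dots\}$. We do so in such a way that the coefficient of $y^p$ and the second $y$-derivative of the remainder converge uniformly, together with their $s$-derivatives. As $\sum_iy_i$ is bounded, (b) passes to the limit. It shows that $\an{\eta_s,f_s}$ has quadratic variation rate $\an{\eta_s,y(\partial_yf_s)^2}$ and drift
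\[
\an{\eta_s,(\partial_s+\G)f_s}+\int_0^{D_s}k(s,v)\,dv,\qquad k(s,v):=\kappa g_s((s,v),0)=\nu\big(F((s,v),w_{t-s})\big).
\]
From $(\partial_s+\G)F_s=0$ we get $(\partial_s+\G)f_s=\frac y2(\partial_yf_s)^2$. Hence
\begin{equation}\label{eq:expmart}
\exp\Big(-\an{\eta_s,f_s}+\int_0^s\!\int_0^{D_r}k(r,v)\,dv\,dr\Big)
\end{equation}
is a bounded martingale up to $\tau\wedge t$. After $\tau$, set $D=0$ and let the atoms continue as independent copies of $Y$. Then \eqref{eq:expmart} is a martingale on all of $[0,t]$.

Now take an independent Poisson measure with intensity $dr\,dv\,\nu(dw)$, and add to $\eta$ its alleles with $v>D_r$. Call the result $\bar\eta$, and enlarge the filtration by the past of the new Poisson alleles. Conditioning first on the whole of $(\eta,D)$, and then using \eqref{eq:expmart}, we find
\[
\E\big[e^{-\an{\bar\eta_t,f_t}}\mid\F_s\big]=\exp\Big(-\an{\bar\eta_s,f_s}-\int_s^t\!\int_0^\infty k(r,v)\,dv\,dr\Big).
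\]
These Laplace functionals identify $\bar\eta$ as an $(\F_s)$-Markov process with the transition function of the reservoir. Both processes are vaguely continuous, so they have the same law on path space. The non-initial labels are distinct, so the Poisson measure can be read from the path of $\bar\eta$. The initial alleles enter $y^D$ only through their ranked sizes. By (a), $\eta$ is the part of $\bar\eta$ with $v\le D_r$.
\end{proof}

\section{Convergence to the Poisson--Kingman diffusion}\label{sec:conv}

In this section we assume (S), define $\ell$ by \eqref{eq:ell}, and suppose that the deterministic states $Z^N(0)$ converge to $z$ in $\Ni$. A subscript $k$ refers to generation $k$.

The troublesome part of the drift of $z_i$ is $N(\gamma-1)z_i$. We remove it by setting
\[
V_0:=1,\qquad V_{k+1}:=V_k/\gamma_k,\qquad x_i(k):=V_kn_i(k)/N .
\]
A second factor will remove the correlation between alleles. Let $W$ be an independent Brownian motion, and put
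\[
\Lambda_t:=e^{W_t-t/2},\qquad M_k:=V_k\Lambda_{k/N},\qquad s_k:=\frac1N\sum_{j<k}M_j .
\]
Initial alleles receive the label $(0,0)$. An allele founded in generation $k+1$ receives the label $(s_{k+1},\ell M_k^\alpha u)$, where $u$ is an independent uniform variable on $[0,1]$. We write $\E_k$ for expectation given the chain and labels up to generation $k$ and $W$ up to time $k/N$.

Fix $t_0$ and $L>1$. Let $\tau^N$ be the first $k$ such that $k\ge Nt_0$, or $M_k\notin(1/L,L)$, or $\Lambda_{k/N}\notin(1/L,L)$. Constants may depend on $t_0$ and $L$. For $k\le\tau^N$ we have $c\le V_k\le C$. Since $\inf\sigma>0$, we also have $\log\gamma\ge cK/N-2u_N$. Summing this inequality over generations gives the pathwise bound
\begin{equation}\label{eq:budget}
\sum_{l=j}^{k-1}J_l\le C\big(N+(k-j)N^\alpha\big),\qquad j\le k\le\tau^N .
\end{equation}
In particular, $\sum_{k<\tau^N}J_k\le CN^p$. The first lemma shows that no mass is lost to small alleles, at any time.

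\begin{lemma}\label{lem:mass}
For $0<\delta\le1$,
\begin{equation}\label{eq:occ}
\E\sum_{k<\tau^N}\#\{i:x_i(k)>\delta\}\le CN\delta^{-\alpha}.
\end{equation}
Moreover,
\begin{equation}\label{eq:nodust}
\lim_{\eps\to0}\limsup_{N\to\infty}\E\max_{k\le\tau^N}\sum_ix_i(k)\one\{x_i(k)\le\eps\}=0 .
\end{equation}
In particular, $\max_{k\le\tau^N}K_k/N$ and $\max_{k\le\tau^N}|\gamma_k-1|$ tend to zero in probability.
\end{lemma}

\begin{proof}
Write $\an f_k:=\sum_if(x_i(k))$. All maxima are over $k\le\tau^N$.

\smallskip\noindent\emph{Step 1: two test functions.} Before $\tau^N$, an existing allele satisfies, by \eqref{eq:moment},
\[
\E_kx'\le x-c/N,\qquad \E_k(x')^p\le x^p+CN^{-p}(1+|\gamma-1|n).
\]
New alleles have size at most $C/N$, and their mean number is at most $CJ_k$. Define
\[
H_\delta(x):=x\wedge(\delta^{-\alpha}x^p),\qquad F_\eps(x):=1\wedge(x/\eps)^p .
\]
For each allele, bound the minimum in the next generation by the term that attains it now. Using \eqref{eq:basic}, we get
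\begin{align}
\E_k\an{H_\delta}_{k+1}-\an{H_\delta}_k&\le-\frac cN\#\{i:x_i(k)>\delta\}+C\delta^{-\alpha}N^{-p}J_k,\label{eq:H}\\
\E_k\an{F_\eps}_{k+1}-\an{F_\eps}_k&\le C\eps^{-p}N^{-p}J_k .\label{eq:F}
\end{align}
As $0\le\an{H_\delta}_k\le C$, \eqref{eq:H} and \eqref{eq:budget} prove \eqref{eq:occ}.

Let $\bar H_\eps$ be the average of $H_\delta$ under the probability measure $p\delta^\alpha\eps^{-p}d\delta$ on $(0,\eps)$. The corresponding average of $\one\{x>\delta\}$ is $F_\eps(x)$. Hence
\begin{equation}\label{eq:Hbar}
\E_k\an{\bar H_\eps}_{k+1}-\an{\bar H_\eps}_k\le-\frac cN\an{F_\eps}_k+C\eps^{-\alpha}N^{-p}J_k .
\end{equation}

\smallskip\noindent\emph{Step 2: a maximal inequality.} Let $1/N\le\eps\le1$. Denote by $\cN_H^*$ and $\cN_F^*$ the maximal absolute values of the martingale parts of $\an{\bar H_\eps}$ and $\an{F_\eps}$. The function $\bar H_\eps$ is $p$-Lipschitz, so \eqref{eq:ES} and Doob's inequality give $\E(\cN_H^*)^2\le C$.

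Deleting a draw changes $\an{F_\eps}_{k+1}$ by at most $C/(N\eps)$. It causes no change unless the allele of that draw has size below $\eps+C/N$. By \eqref{eq:ES}, the conditional variance of $\an{F_\eps}_{k+1}$ is at most $CN^{-1}\eps^{-2}\E_k\an{x\wedge\eps}_{k+1}$. Integrating \eqref{eq:occ} over $\delta\in(0,\eps)$ gives $\E\sum_{k\le\tau^N}\an{x\wedge\eps}_k\le CN\eps^{1-\alpha}$. Thus $\E(\cN_F^*)^2\le C\eps^{-p}$.

Put $k_0:=\lceil N\eps^{p/2}\rceil$. For $(k-k_0)\vee0\le j\le k$, \eqref{eq:F} and \eqref{eq:budget} give
\[
\an{F_\eps}_k\le\an{F_\eps}_j+C\eps^{-p}(N^{-\alpha}+\eps^{p/2})+2\cN_F^* .
\]
If $k<k_0$, take $j=0$. Otherwise average over $j$, noting that by \eqref{eq:Hbar} and \eqref{eq:budget},
\[
\frac1{k_0}\sum_{j=k-k_0}^{k-1}\an{F_\eps}_j\le\frac{CN}{k_0}\Big(1+\cN_H^*+\eps^{-\alpha}(N^{-\alpha}+\eps^{p/2})\Big)\le C\eps^{-p/2}(1+\cN_H^*).
\]
We conclude that
\begin{equation}\label{eq:max}
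\eps\,\E\max_k\an{F_\eps}_k\le\eps\an{F_\eps}_0+C\eps^{(1-\alpha)/2}+C(N\eps)^{-\alpha}.
\end{equation}

\smallskip\noindent\emph{Step 3: summing over scales.} Fix a large $d$ and a small $\eps_*$. Sum \eqref{eq:max} over $\eps=2^jd/N\le\eps_*$, $j\ge0$. Along these values, $\sum\eps F_\eps(x)\le C(x\wedge\eps_*)$. So the expected maximum of the mass in alleles with sizes in $[d/N,\eps_*]$ is at most
\begin{equation}\label{eq:scales}
C\big(\an{x\wedge\eps_*}_0+\eps_*^{(1-\alpha)/2}+d^{-\alpha}\big).
\end{equation}

For the remaining alleles put $\eps=d/N$ and $\Theta_k:=\an{x\wedge\eps}_k$. By \eqref{eq:model}, the expected size of the new alleles is $V_k\sum_i\mu(n_i)/N+V_{k+1}u_N$ in total. Attribute the $i$th term to allele $i$. An allele of size $x<\eps$ then contributes at most $x-c/N\le(1-c/d)x$ to $\E_k\Theta_{k+1}$, and any other allele contributes at most $\eps+C/N$. Hence
\[
\E_k\Theta_{k+1}\le(1-c/d)\Theta_k+(C/d)\,\eps\an{F_\eps}_k+Cu_N .
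\]
By \eqref{eq:McD}, $\E\max_{k<\tau^N}|\Theta_{k+1}-\E_k\Theta_{k+1}|\to0$. Iteration gives, for fixed $d$,
\[
\E\max_k\Theta_k\le\Theta_0+C\eps\,\E\max_k\an{F_\eps}_k+o(1).
\]
By \eqref{eq:max}, this is again bounded by \eqref{eq:scales}, up to $o(1)$. Let $N\to\infty$, then $d\to\infty$, then $\eps_*\to0$. Since the initial states converge in $\ell^1$, we obtain \eqref{eq:nodust}.

The last assertion follows from \eqref{eq:basic} and $K_k\le CN\sum_ix_i\one\{x_i\le\eps\}+C/\eps$.
\end{proof}

The next lemma averages over the alleles with few copies. For a bounded continuous function $\chi$ of the label, put
\[
S_k(f):=\sum_i\chi(b_i)f(n_i(k)),\qquad \bar\chi_k:=\int_0^1\chi(s_{k+1},\ell M_k^\alpha u)\,du .
\]

\begin{lemma}\label{lem:avg}
For every bounded $f$, the following limits hold in probability, uniformly in $k\le\tau^N$:
\[
N^{-p}\sum_{j<k}\big(S_j(f)-Uf(1)I_j\bar\chi_j\big)\to0,\qquad N^{-p}\sum_{j<k}I_j-\frac\lambda{1-R}\frac kN\to0 .
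\]
\end{lemma}

\begin{proof}
By \eqref{eq:occ}, $\E\sum_{j<\tau^N}\#\{i:n_i(j)>d\}\le CN^pd^{-\alpha}$. Also $U(|f|\one_{(d,\infty)})(1)\to0$ as $d\to\infty$, and $\sum_{j<\tau^N}I_j\le CN^p$. For the first limit we may therefore assume that $f$ has finite support.

Let $g=Uf$ and sum Lemma \ref{lem:step}(ii) over $j<k$. We have $|S_k(g)|\le CN$. By \eqref{eq:ES} and Doob's inequality, the maximum of the martingale part of $S(g)$ is $O(N)$ in $L^2$. The error terms add up to at most $CN+CN^p\max_j\sqrt{K_j/N}$. All three quantities are $o(N^p)$ in probability.

For the second limit take $\chi=1$ and $f=\mu$. Since $I_j=Nu_N+\gamma_jS_j(\mu)$, the first limit gives $(1-R)\sum_{j<k}I_j=kNu_N+o(N^p)$.
\end{proof}

Let $\eta^N_t:=\sum_i\delta_{(b_i,x_i(k))}$ and $V^N_t:=V_k$, where $k=\lfloor Nt\rfloor\wedge\tau^N$.

\begin{lemma}\label{lem:limit}
The sequence $(\eta^N,V^N,W,\tau^N/N)$ is tight. In any limit point $(\eta,V,W,\tau)$, the processes are continuous and $V_t$ is the sum of the sizes in $\eta_t$. Put
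\[
M:=V\Lambda,\qquad s(t):=\int_0^tM_u\,du,\qquad \bar\chi_t:=\int_0^1\chi(s(t),\ell M_t^\alpha u)\,du .
\]
Up to $\tau$, for $m,l\in\{p,2,3,\dots\}$, the sums $X^m(\chi):=\an{\eta,\chi x^m}$ are semimartingales with drifts
\begin{equation}\label{eq:limdrift}
\frac{m(m-p)}2VX^{m-1}(\chi)-\binom m2X^m(\chi)\quad(m\ge2),\qquad \kappa\ell V^p\bar\chi-\binom p2X^p(\chi)\quad(m=p).
\end{equation}
Their martingale parts are orthogonal to $W$ and have covariation rates
\begin{equation}\label{eq:limcov}
ml\big(VX^{m+l-1}(\chi\tilde\chi)-X^m(\chi)X^l(\tilde\chi)\big).
\end{equation}
\end{lemma}

\begin{proof}
Labels and total sizes are bounded, so $\eta^N$ takes values in a vaguely compact set of point measures. On this set the functions $X^m(\chi)$, $m>1$, are continuous and separate points.

By \eqref{eq:moment} and \eqref{eq:budget}, the compensator of $X^m(\chi)$ varies by at most $C(N^{-\alpha}+(k-j)/N)$ between generations $j$ and $k$. By \eqref{eq:ES}, the predictable quadratic variation grows by at most $C(k-j)/N$. By \eqref{eq:McD}, the largest jump tends to zero. Aldous's criterion shows that $\eta^N$ is tight, with continuous limits.

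By \eqref{eq:nodust}, $X^1(\chi)$ is approximated, uniformly in time, by the continuous functionals $\an{\eta^N,\chi\,(x-\eps)_+}$. So $X^1(\chi)$, and in particular $V^N=X^1(1)$, converges jointly with $\eta^N$ to the corresponding sum in the limit. We may assume that all these convergences are uniform and almost sure.

For $m\ge2$, the error terms in \eqref{eq:moment} and the new alleles add at most $CN^{-1}((K_k/N)^\alpha+J_k/N)$ to the drift in generation $k$. This is $o(1/N)$ by Lemma \ref{lem:mass}, which gives the first part of \eqref{eq:limdrift}.

For $m=p$, compare \eqref{eq:moment2} with its Poisson version. The remainder
\[
\E(n'/\gamma)^p-n^p-e(n)+\binom p2\frac{n^p}N
\]
is $O(n^{\alpha-1}+|\gamma-1|n^\alpha)$. For fixed $n$ it tends to zero as $N\to\infty$ and $\gamma\to1$. Since $\sum_in_i^\alpha\le N(K/N)^{1-\alpha}$, the sum of its absolute values over all alleles is $o(J_k)$, uniformly in $k$, in probability. The drift of $X^p(\chi)$ in generation $k$ is therefore
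\[
(V_k/N)^p\big(S_k(e)+I_k\bar\chi_k+o(J_k)\big)-\binom p2X^p(\chi)/N .
\]
By Lemma \ref{lem:avg} and \eqref{eq:ell}, the process $N^{-p}\sum_{k<Nt\wedge\tau^N}(S_k(e)+I_k\bar\chi_k)$ converges uniformly, in probability, to
\[
\frac{h\lambda}{1-R}\int_0^{t\wedge\tau}\bar\chi_u\,du=\kappa\ell\int_0^{t\wedge\tau}\bar\chi_u\,du .
\]
Its total variation is bounded, by \eqref{eq:budget}. We may thus integrate $(V^N)^p$ against it, and this gives the second part of \eqref{eq:limdrift}.

Lemma \ref{lem:step}(iii) gives \eqref{eq:limcov}. The stopped martingales are uniformly bounded, and their increments are conditionally independent of those of $W$. So the martingale identities pass to the limit, in the filtration generated by $\eta_t$, $W_t$ and $t\wedge\tau$.
\end{proof}

We can now prove the main convergence theorem.

\begin{theorem}\label{thm:main}
Assume {\rm(S)}, and let $Z$ be the Poisson--Kingman diffusion with $\ell$ given by \eqref{eq:ell}. If $Z^N(0)\Rightarrow Z(0)$ in $\Ni$, then
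\[
Z^N(\lfloor N\cdot\rfloor)\Rightarrow Z(\cdot)\quad\text{in }D_{\Ni}[0,\infty).
\]
The process $Z$ is strong Markov, and its law is weakly continuous in the initial state and in $\ell$.
\end{theorem}

\begin{proof}
Take deterministic initial states and a limit point as in Lemma \ref{lem:limit}. Multiply all sizes by $\Lambda_t$, so that their sum is $M_t$. By It\^o's formula, the factor $\Lambda^m$ cancels the negative terms in \eqref{eq:limdrift} and \eqref{eq:limcov}. What remains is $M_t$ times the rates in \eqref{eq:mp1}--\eqref{eq:mp3}, because
\[
\ell M_t^p\bar\chi_t=M_t\int_0^{\ell M_t^\alpha}\chi(s(t),v)\,dv .
\]
In the time scale $s=s(t)$, Proposition \ref{prop:char} therefore applies with $D=\ell M^\alpha$. By \eqref{eq:stable}, with truncation level $2L$, the ranked sizes coincide with the solution of \eqref{eq:main} up to $s(\tau)$. The clock $T$ is the inverse of $s(\cdot)$. So the normalised ranked sizes equal $Z(t)$ for $t\le\tau$.

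Vague convergence together with convergence of total size implies $\ell^1$ convergence of the ranked sizes. Thus, along the subsequence, the stopped chain converges uniformly to $Z(\cdot\wedge\tau)$. If $\tau<t_0$, then $M_\tau$ or $\Lambda_\tau$ equals $1/L$ or $L$. By \eqref{eq:clock}, the probability of this tends to zero as $L\to\infty$, uniformly over limit points. Since $t_0$ is arbitrary, the convergence follows.

We have proved convergence for every convergent sequence of initial states and of rates $N^{1-\alpha}u_N$. By the Skorokhod representation, it extends to random initial states, and the Markov property passes to the limit. A diagonal argument gives continuity of the law in $(z,\ell)$. Continuity in $z$ and continuity of the paths imply the strong Markov property.
\end{proof}

\section{Reversibility and ergodicity}\label{sec:rev}

From now on $\ell>0$ and $\pi:=\PK(\alpha,\ell)$. The Wright--Fisher chain gives no direct access to its equilibrium. We therefore approximate $Z$ in a second way, by a reversible population with constant input whose total size is forced towards one.

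\begin{theorem}\label{thm:rev}
The Poisson--Kingman diffusion with initial distribution $\PK(\alpha,\ell)$ is stationary and reversible.
\end{theorem}

\begin{proof}
\emph{Step 1: a reversible approximation.} Let $x_i(t)$ be the sizes of the alleles with $v_i\le\ell$ in a Poisson measure with birth times in all of $\mathbb R$. The ranked process $x(t)$ is stationary, and it is reversible because $\nu$ is invariant under time reversal. By \eqref{eq:nu}, $x(0)$ is Poisson with intensity $\ell\rho$. Give the label $(0,0)$ to the alleles alive at time $0$. Given $x(0)$, the future is then the population with input $\ell$ in a reservoir.

Let $S_t:=\|x(t)\|$ and $\cN:=\cN^1(\one\{v\le\ell\})$. For $\beta,t_0>0$ define
\[
\mathcal L:=-\beta(S_0-1)^2-\beta\int_0^{t_0}(S_t-1)\,d\cN_t-\frac{\beta^2}2\int_0^{t_0}(S_t-1)^2S_t\,dt .
\]
We claim that $\mathcal L$ is a functional of $x$ invariant under $t\mapsto t_0-t$. Let $f_\eps$ be smooth and zero on $[0,\eps]$, with $0\le f_\eps'\le1$, and $f_\eps'=1$ on $[2\eps,\infty)$. Let $S^\eps:=\sum_if_\eps(x_i)$, with martingale part $\cN^\eps$. It\^o's formula gives
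\[
(S^\eps_0-1)^2+\int_0^{t_0}(S_t^\eps-1)\,d\cN_t^\eps=\frac{(S_0^\eps-1)^2+(S_{t_0}^\eps-1)^2}2+\int_0^{t_0}G_\eps(x(t))\,dt
\]
for some function $G_\eps$. The right side is invariant under reversal. As $\eps\to0$, $S^\eps\to S$ uniformly and $\an{\cN^\eps-\cN}_{t_0}\to0$. This proves the claim.

Stop the integrals in $\mathcal L$ when $S$ leaves $(1/2,2)$. Let $\P^\beta$ have density proportional to $e^{\mathcal L}\one\{1/2<S_0<2\}$. Then the law of $x$ under $\P^\beta$, restricted to the event
\[
E:=\{S_t\in(1/2,2)\text{ for all }t\le t_0\},
\]
is invariant under reversal. As $\beta\to\infty$, we have $S_0\to1$ and $x(0)/S_0\Rightarrow\pi$. Indeed, given $S_0$, the law of $x(0)/S_0$ is $\PK(\alpha,\ell S_0^{-\alpha})$.

\smallskip\noindent\emph{Step 2: change of scale.} By Girsanov's theorem and \eqref{eq:mp3}, under $\P^\beta$ each $X^m(H)$ acquires the additional drift $-m\beta(S-1)X^m(H)$. Put
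\[
V_t:=S_0^{-1}\exp\Big(\beta\int_0^t(S_u-1)\,du\Big),\qquad s(t):=\int_0^tV_u\,du,\qquad M_t:=V_tS_t .
\]
Let $\tau$ be the first time at which $t=t_0$, or $S\notin(1/2,2)$, or $M\notin(1/L,L)$. Multiply the sizes by $V_t$, and replace each label $(r,v)$ by $(s(r),V_r^\alpha v)$. The factor $V^m$ cancels the additional drift. By Lemma \ref{lem:ito}, in the time scale $s$ the hypotheses of Proposition \ref{prop:char} hold with $D=\ell V^\alpha=\ell M^\alpha S^{-\alpha}$. So $V_tx(t)=y^D(s(t))$ for $t\le\tau$, in a reservoir started from $x(0)/S_0$. By Lemma \ref{lem:unif}, $M$ is equicontinuous on $[0,\tau]$ in probability, as $\beta\to\infty$.

\smallskip\noindent\emph{Step 3: the limit $\beta\to\infty$.} Suppose that $\log S$ rises from $\delta$ to $2\delta$ during a subinterval of $[0,\tau]$ of length $u$, without falling below $\delta$. Then $\log M$ rises by at least $\delta+\beta\delta u$, so $u\le2\log L/(\beta\delta)$. By equicontinuity, the probability of this tends to zero. Downward passages are treated in the same way. Hence $\sup_{t\le\tau}|S_t-1|\to0$ in probability, and the same holds for $D-\ell M^\alpha$.

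Let $y$ solve the $2L$-truncated equation in the same reservoir. By \eqref{eq:stable} and Lemma \ref{lem:unif}, $\sup_{s\le s(\tau)}\|y^D(s)-y(s)\|\to0$ in probability. With probability tending to one, $y$ therefore solves \eqref{eq:main} on this interval. Since $dt=S\,ds/M$, the clocks also agree in the limit. Thus $\sup_{t\le\tau}\|x(t)-Z(t)\|\to0$ in probability, where $Z$ starts from $x(0)/S_0$. By \eqref{eq:clock},
\[
\lim_{L\to\infty}\limsup_{\beta\to\infty}\P^\beta(\tau<t_0)=0 .
\]
Hence $\P^\beta(E)\to1$, and by Theorem \ref{thm:main} the law of $x$ on $[0,t_0]$ converges to $\P_\pi$. So $\P_\pi$ is invariant under reversal of $[0,t_0]$ for every $t_0$, which proves both assertions.
\end{proof}

For uniqueness of the equilibrium we use a shift-coupling, in the sense of \citet{AT93}. Call an event in $C_{\Ni}[0,\infty)$ \emph{invariant} if it equals its preimage under every time shift.

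\begin{lemma}\label{lem:couple}
For every invariant event $A$, the function $z\mapsto\P_z(A)$ is continuous on $\Ni$.
\end{lemma}

\begin{proof}
Build reservoirs from $z$ and $\tilde z$ with the same Poisson measure. Let the two $j$th initial alleles move independently until they meet, and together afterwards. Let $\Delta_s$ be the sum over $j$ of their distances. Each distance is a supermartingale, so $\E\Delta_s\le\|z-\tilde z\|$.

Fix $0<s_1\le1/2$. As $\tilde z\to z$, each pair meets before $s_1/2$ with probability tending to one. The probability that some allele of index above $j$ survives to time $s_1/2$ is at most $Cs_1^{-1}\sum_{i>j}(z_i+\tilde z_i)$. Hence
\begin{equation}\label{eq:Delta}
\P(\Delta=0\text{ on }[s_1/2,\infty))\to1\quad\text{as }\tilde z\to z .
\end{equation}

Solve the two $2$-truncated equations, with inputs $D$ and $\tilde D$. Call a Poisson allele \emph{discrepant} if it belongs to exactly one of the two solutions. Discrepant alleles are born at rate
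\begin{equation}\label{eq:disc}
|D_r-\tilde D_r|\le C_0\Big(\Delta_r+\sum_{i\text{ discrepant}}y_i(r)\Big),
\end{equation}
where $C_0$ is the Lipschitz constant of $\Phi_2$. We show that they die out.

By \eqref{eq:nu}, $\nu(1\wedge\int w)<\infty$. By scaling, $\nu(1-e^{-x\int w})=Cx^{p/2}$. As $p/2<1$, for large $C_1$ the function $\psi(u):=C_1u^{-p}$ satisfies
\begin{equation}\label{eq:super}
\nu(\zeta>u/2)+\nu\big(1-e^{-C_0\psi(u/2)\int w}\big)\le\psi(u),\qquad0<u\le1 .
\end{equation}
Let $s_1<s_2\le1$. For $r\le s_1$, define $\Psi(r,w):=\infty$ if $\zeta>(s_2-r)/2$, and otherwise
\[
\Psi(r,w):=C_0\int_r^{s_1}w(u-r)\psi(s_2-u)\,du .
\]
By \eqref{eq:super}, $\nu(1-e^{-\Psi(r,\cdot)})\le\psi(s_2-r)$.

Use the filtration $(\mathcal H_r)$ that reveals the paths of the initial alleles at time $0$, and each excursion at its birth. The exponential martingale of the discrepant alleles is bounded, so
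\[
\E\Big[\exp\Big(-\sum_{i\text{ discrepant},\ r_i\le s_1}\Psi(r_i,w_i)+\int_0^{s_1}|D_r-\tilde D_r|\,\nu(1-e^{-\Psi(r,\cdot)})\,dr\Big)\,\Big|\,\mathcal H_0\Big]=1 .
\]
The exponential vanishes if one of these alleles is alive at time $s_2$. By \eqref{eq:disc}, its exponent never exceeds $C_0\int_0^{s_1}\Delta_r\psi(s_2-r)\,dr$. Letting $s_2\downarrow s_1$, we obtain
\[
\P(\text{no discrepant allele is alive at time }s_1)\ge\E\exp\Big(-C_0\int_0^{s_1}\Delta_r\psi(s_1-r)\,dr\Big).
\]
The right side tends to one as $\tilde z\to z$, by \eqref{eq:Delta} and the bound on $\E\Delta_r$.

By Lemma \ref{lem:unif}, for small $s_1$ both total sizes stay in $(1/2,2)$ until $s_1$ with probability close to one, uniformly along any sequence $\tilde z\to z$. So with probability close to one, the two solutions of \eqref{eq:main} consist of the same alleles at time $s_1$. On this event they agree afterwards, by \eqref{eq:volterra} restricted to the event. Then $Z(T(s_1)+\cdot)=\tilde Z(\tilde T(s_1)+\cdot)$, so $A$ occurs for both paths or for neither.
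\end{proof}

\begin{theorem}\label{thm:erg}
For every $z\in\Ni$ and every bounded measurable $f$,
\[
\frac1t\int_0^tf(Z(u))\,du\to\int f\,d\PK(\alpha,\ell)\qquad\P_z\text{-almost surely}.
\]
In particular, $\PK(\alpha,\ell)$ is the only stationary distribution of $Z$.
\end{theorem}

\begin{proof}
Let $A$ be invariant and put $g(z):=\P_z(A)$. Under $\P_\pi$, the process $g(Z(t))$ is stationary and converges to $\one_A$, by martingale convergence. So $g\in\{0,1\}$ $\pi$-almost everywhere. Now $g$ is continuous, $\pi$ has full support and $\Ni$ is connected. Hence $g\equiv0$ or $g\equiv1$.

Thus $\P_\pi$ is ergodic, and Birkhoff's theorem gives the limit under $\P_\pi$. The event that this limit holds is invariant, so it has probability one under every $\P_z$.
\end{proof}

\section{Convergence of the equilibria}\label{sec:stat}

Assume (S) with $\lambda>0$. From any state, the chain can move in one step to the state with $N$ distinct alleles. So it has a unique stationary distribution $\pi_N$. Tightness in $\Nic$ would not suffice for Theorem \ref{thm:main}, and we need tightness in $\Ni$. We obtain it from a Lyapunov function in which the factor $\gamma$ cancels.

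\begin{lemma}\label{lem:tight}
The sequence $(\pi_N)$ is tight in $\Ni$.
\end{lemma}

\begin{proof}
\emph{Step 1: a drift inequality.} Fix $m\in(p,2)$. Summing \eqref{eq:moment} over the alleles gives, in every state,
\begin{align*}
\gamma^{-m}\E\varphi_m(z')&\ge\varphi_m+(c\varphi_{m-1}-C)/N-CN^{-m}J,\\
\gamma^{-p}\E\varphi_p(z')&\le\varphi_p+CN^{-p}J .
\end{align*}
Both $1-\gamma^{-m}$ and $1-\gamma^{-p}$ are at least $cJ/N-CN^{\alpha-1}$. For a large constant $C_0$, put
\[
A:=\varphi_m-C_0N^{1-m},\quad B:=\varphi_p+C_0N^{-\alpha},\quad \hat A:=\gamma^{-m}A(z'),\quad\hat B:=\gamma^{-p}B(z').
\]
The added constants absorb the terms in $J$, and we obtain
\[
\E\hat A\ge A+(c\varphi_{m-1}-C)/N,\qquad \E\hat B\le B+C/N .
\]
By \eqref{eq:ES}, the variances of $\hat A_+$ and $\hat B$ are at most $CN^{-1}\E\varphi_p(z')\le CB/N$.

Let $\Psi:=A_+B^{-m/p}\in[0,1]$. Then $\Psi(z')=\hat A_+\hat B^{-m/p}$, and by convexity
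\[
B^{m/p}\,\Psi(z')\ge\hat A_+\Big(1-\frac mp\,\frac{\hat B-B}B\Big).
\]
Suppose $A>0$. Since $A\le B$ and $NB\ge C_0N^{1-\alpha}$, taking expectations gives
\[
B^{m/p}\,\E\Psi(z')\ge\Big(A+\frac{c\varphi_{m-1}-C}N\Big)\Big(1-\frac C{NB}\Big)-\frac CN\ge A+\frac{c\varphi_{m-1}-C}N .
\]
We have $B\le2$. Also $B$ is bounded below wherever $\varphi_{m-1}$ is bounded above, because $1\le z_1^{2-m}\varphi_{m-1}$. Hence, in every state,
\[
N(\E\Psi(z')-\Psi)\ge(c\varphi_{m-1}-C)\one\{A>0\}.
\]
Integrating against $\pi_N$, we get
\begin{equation}\label{eq:lyap}
\int_{\{A>0\}}\varphi_{m-1}\,d\pi_N\le C .
\end{equation}
As $m-1<1$, the sublevel sets of $\varphi_{m-1}$ are compact in $\Ni$. It remains to show that $\pi_N(\mathcal S)\to0$, where $\mathcal S:=\{A\le0\}$.

\smallskip\noindent\emph{Step 2: the chain leaves $\mathcal S$ quickly.} By H\"older's inequality,
\begin{equation}\label{eq:holder}
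K\ge N(N^{m-1}\varphi_m)^{-1/(m-1)} .
\end{equation}
On $\mathcal S$ we thus have $K\ge cN$, and so $\gamma\ge1+3\delta$ for a fixed $\delta>0$. Choose a large constant $n_0$. By Chebyshev's inequality, from a state in $\mathcal S$ an allele with $n\ge n_0$ copies has at least $(1+\delta)n$ copies in the next generation, except with probability $C/n$. Along the sequence $n_0(1+\delta)^j$, these probabilities add up to at most $1/2$.

Any given allele has at least $n_0$ copies after one generation with probability at least $c$, and no allele can exceed $N$ copies. So from any state of $\mathcal S$, the chain leaves $\mathcal S$ within $C\log N$ generations with probability at least $c$. By stationarity,
\begin{equation}\label{eq:flux}
\pi_N(\mathcal S)\le C\log N\cdot\P_{\pi_N}\big(Z^N(0)\in\mathcal S,\ Z^N(1)\notin\mathcal S\big).
\end{equation}

\smallskip\noindent\emph{Step 3: exits are rare.} Choose $\eps>0$ with $2-m-\eps/(m-1)\ge\eps$. From $\mathcal S$ we have $\E[N^{m-1}\varphi_m(z')]\le C$. So a step from $\mathcal S$ into $\{N^{m-1}\varphi_m>N^\eps\}$ has probability at most $CN^{-\eps}$. If instead $N^{m-1}\varphi_m\le N^\eps$, then \eqref{eq:holder} gives $\varphi_{m-1}\ge KN^{1-m}\ge N^\eps$. By \eqref{eq:lyap}, the states outside $\mathcal S$ with this property have $\pi_N$-measure at most $CN^{-\eps}$. The right side of \eqref{eq:flux} is therefore $O(N^{-\eps}\log N)$.
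\end{proof}

\begin{theorem}\label{thm:stat}
Assume {\rm(S)} with $\lambda>0$, and let $\ell$ be given by \eqref{eq:ell}. Then $\pi_N\Rightarrow\PK(\alpha,\ell)$ on $\Ni$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tight}, the sequence is relatively compact. By Theorem \ref{thm:main}, each limit point is stationary for $Z$. Theorem \ref{thm:erg} identifies it.
\end{proof}

In particular, the allelic partition of a sample of fixed size converges to the extreme Gibbs partition with diversity $\ell$. This is the counterpart of the Ewens sampling formula for this model. Varying $\ell$ gives a dynamical characterisation of the whole family.

\begin{corollary}\label{cor:gibbs}
On the set $\{z\in\Ni:0<\mathcal D(z)<\infty\}$, consider the process which from $z$ runs the Poisson--Kingman diffusion with $\ell=\mathcal D(z)$. It is a Markov process with continuous paths. Its stationary distributions are exactly the Gibbs-type laws of index $\alpha$, and it is reversible with respect to each of them. Each of these laws is the limit of the Wright--Fisher equilibria with fitness $1-\alpha/(2n)$, $\mu\equiv0$ and $u_N=\frac12\wedge\lambda N^{\alpha-1}$, for a random $\lambda$ that is constant in time.
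\end{corollary}

\begin{proof}
The diversity is conserved, by Proposition \ref{prop:div}. So the process is Markov, and a law is stationary exactly when almost all of its conditional laws given $\mathcal D$ are stationary. Theorems \ref{thm:rev} and \ref{thm:erg} give the description of these laws and reversibility. The last assertion follows by integrating Theorem \ref{thm:stat} over $\lambda$.
\end{proof}

\section{The case $\sigma\equiv0$}\label{sec:neutral}

Assume (M), so that $\gamma=1-\theta/(2N)$ in every state. There is now no mean-fitness term to remove. However, \eqref{eq:budget} is no longer available, and loss of mass must be excluded differently.

\begin{lemma}\label{lem:neutral}
For every $t$, we have $N^{-2}\E\sum_{k<Nt}K_k\to0$, uniformly in the initial state.
\end{lemma}

\begin{proof}
We first show that $\E_1\sum_k\xi_k=\infty$. Suppose not. Then $\E_n\sum_k\xi_k<\infty$ for all $n$. Since $\E_n\xi_1^2\le n^2+n$, the chain stopped on entering $[0,n_0]$ is bounded in $L^2$. Take $m\in(p,2)$ and $n_0$ large. By Lemma \ref{lem:step}(i), the $m$th power of the stopped chain is a uniformly integrable submartingale. Its limit is at most $n_0^m$, which is impossible if it starts above $n_0^m$.

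Now apply Lemma \ref{lem:step}(ii) with $f(n)=n\one\{n\le d\}$ and $\chi=1$. The error term is bounded, and $\sum_if(n_i)\le N$. Summing over generations gives
\[
Uf(1)\,\E\sum_{k<Nt}I_k\le N^2t+C_{d,t}N .
\]
We have $I_k\ge cK_k-C$, and $Uf(1)\to\infty$ as $d\to\infty$. The claim follows.
\end{proof}

\begin{theorem}\label{thm:petrov}
Assume {\rm(M)}, and let $Z$ be the two-parameter model with parameters $(\theta,\alpha)$. If $Z^N(0)\Rightarrow Z(0)$ in $\Nic$, then $Z^N(\lfloor N\cdot\rfloor)\Rightarrow Z(\cdot)$ in $D_{\Nic}[0,\infty)$. The stationary distributions converge to $\PD(\theta,\alpha)$.
\end{theorem}

\begin{proof}
For integers $m\ge2$, \eqref{eq:moment} gives
\[
N(\E\varphi_m(z')-\varphi_m)=\frac{m(m-p)}2\varphi_{m-1}-\frac{m(m-1+\theta)}2\varphi_m+O\Big(\sum_i\delta(n_i)z_i\Big).
\]
The main terms form $\B\varphi_m$. For every $d$, the error is at most $C\sup_{n>d}\delta(n)+CdK/N$.

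Let $F$ be in the domain of $\B$. Expand it to second order in the variables $\varphi_m$. Lemma \ref{lem:step}(iii) gives the quadratic terms, and \eqref{eq:McD} bounds the mean remainder by $CN^{-3/2}$. It follows that $N(\E F(z')-F(z))-\B F(z)$ is bounded, and tends to zero when $N\to\infty$ and $K/N\to0$.

Boundedness gives relative compactness \citep[Theorems 3.9.1 and 3.9.4]{EK86}. By Lemma \ref{lem:neutral}, every limit point solves the martingale problem for $\B$. The solution is unique because the closure of $\B$ generates a Feller semigroup \citep[Theorem 4.4.1]{EK86}. Finally, any limit point of the stationary distributions on the compact space $\Nic$ is stationary for $Z$, and so equals $\PD(\theta,\alpha)$.
\end{proof}

\begin{remark}
Take $\sigma\equiv\delta\alpha/2$ and $\mu\equiv(1-\delta)\alpha/2$, so that a fraction $\delta$ of the lost copies dies and the rest mutates. For $\delta=0$ and $u_N=\theta/(2N)$, the limit is the two-parameter model. For any fixed $\delta>0$ and $\theta\ge0$, the same mutation probability gives $\ell=0$ in Theorem \ref{thm:main}, and no new allele reaches a macroscopic frequency. Mutation of order $N^{\alpha-1}$ restores the turnover of alleles, and the limit is then the Poisson--Kingman diffusion. We have not treated the transition between the two limits when $\delta$ tends to zero with $N$.
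\end{remark}

\end{document}
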